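# Persuasion with a Universal Coarse Language

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rating scales are short, and they are usually fixed before anyone knows how they will be used. We ask how much a sender loses when she has only $k$ messages. The state is $d$-dimensional with a log-concave prior, and the sender's payoff is an arbitrary function of the posterior mean with values in $[0,1]$. We assume no continuity, no alignment of interests and no bound on the number of actions. We show that $k$ messages come within $Cd^2k^{-2/d}$ of the unconstrained value, where $C$ is an absolute constant. The exponent is optimal, and $(1+o(1))\frac d2\log_2(d/\varepsilon)$ bits are necessary and sufficient to guarantee a loss of at most $\varepsilon$. The guarantee is attained by garbling one explicit experiment that depends only on the prior. The same rate holds for every prior whose density is bounded above and away from zero on a convex body.

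## 1 Introduction

A bank adopts a rating scale before it knows which loans its officers will want approved. A school chooses letter grades without knowing who will read the transcript. In both cases a few categories must serve many decisions, and the people who assign the categories often want something different from the people who act on them.

Aybas and Turkel (2019) study this friction in the persuasion model of Kamenica and Gentzkow (2011). With finitely many states, they characterize the sender's value $V(k)$ from $k$ messages and prove that the $k$th message adds at most $2V(k)/k$. These increments are not summable, so the bound does not say how long a language must be to be nearly sufficient. For unrestricted problems, no answer is independent of the numbers of states and actions (Dughmi, Kempe and Qiang, 2016).

Quantization theory answers the question when the sender's payoff is a smooth function of the posterior mean. Merge messages that induce nearby means, and the payoff changes little. But persuasion payoffs are typically discontinuous. An optimal sender leaves the receiver exactly indifferent, so an arbitrarily small change in beliefs can destroy the value of a message.

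We show that, for standard classes of priors, the classical rate survives without any assumption on preferences other than boundedness.

**The cost of coarseness.** Let the prior be log-concave on $\mathbb R^d$, and put $\eta=d\,k^{-2/d}$. Our main result is that, whenever $\eta\le1$,
$$
\frac{\eta}{128}\ \le\ \sup_{\text{priors, payoffs}}\big[V(\infty)-V(k)\big]\ \le\ C\,\eta\,\min\Big\{d,\ \log\frac e\eta\Big\}.
$$
The supremum is over all Borel payoffs with values in $[0,1]$, and the receiver best responds exactly. The lower bound comes from a problem with common interests. In each fixed dimension, therefore, conflict of interest raises the worst-case cost of coarseness by at most a constant factor. With a scalar state the loss is $O(1/k^2)$ for all preferences.

**A preference-free compression.** Aybas and Turkel show that an optimal sender can be viewed as compressing the state and then concavifying. Their compression depends on the payoff. We show that one compression is nearly optimal for all payoffs. Its building block grades each attribute by its percentile among the states that agree on the earlier attributes.

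**Beyond log-concavity.** The rate $k^{-2/d}$ also holds for every density that is bounded above and away from zero on a convex body. Some restriction on the prior is necessary: for a prior on a circle, every finite language can be worthless.

**Relationship to the literature.** The closest work is Aybas and Turkel (2019) and Lyu, Suen and Zhang (2023). The latter characterize optimal finite partitions of a scalar state, mainly for twice differentiable payoffs. Gradwohl et al. (2022) give algorithms for limited signals, and Le Treust and Tomala (2019) study long blocks of independent problems. Chen et al. (2025) compare partitions with general schemes that use equally many signals. They also report a result of Zhao and coauthors that the *ratio* of the finite-signal value to the unrestricted value can be arbitrarily small. Our guarantee is additive. Whitmeyer (2026) characterizes the Blackwell-undominated $k$-message summaries of an information source, whereas we bound the loss from one summary. We know of no earlier rate that covers arbitrary discontinuous payoffs.

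The exponent $2/d$ is classical for smooth or convex objectives. It appears in quantization (Zador, 1982; Graf and Luschgy, 2000), in coarse screening (Wilson, 1989; Bergemann, Yeh and Zhang, 2021), and in the integration of convex functions (Katscher, Novak and Petras, 1996; Lemaire, Montes and Pagès, 2019). A factor $d$ appears in the related problem of approximating convex bodies by polytopes (Gordon, Meyer and Reisner, 1995).

Our proofs borrow several ideas. Conditional percentiles are the coordinates of Rosenblatt (1952) and Knothe (1957), and our Jacobian argument is modeled on Knothe's proof of the Brunn–Minkowski inequality. Writing a state as an average of grid points is the idea of dual quantization (Pagès and Wilbertz, 2012). Triangular noise is a standard dither (Gray and Stockham, 1993). Convex price functions and their cells come from Dworczak and Martini (2019), Dworczak and Kolotilin (2024), and Kleiner et al. (2024).

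## 2 The Model

**Primitives.** The state $X\in\mathbb R^d$ has prior $\mu$ with density $\rho$. Except in Section 5, $\rho$ is log-concave. Examples include Gaussian priors, uniform priors on convex bodies, and Dirichlet priors with parameters at least one. We take $\rho$ to vanish off the interior $K$ of its support, and write $\rho_*=\sup\rho$.

**Timing and strategies.** The sender commits to an experiment, which maps the state to a random message. The receiver observes the message and forms the posterior mean $Y=\mathbb E[X\mid\text{message}]$.

**Sender's payoff.** The sender obtains $u(Y)$, where $u:\mathbb R^d\to[0,1]$ is any Borel function. Let $V(k)$ be the supremum of $\mathbb E\,u(Y)$ over experiments with at most $k$ messages. Let $V(\infty)$ be the supremum over all experiments.

This covers payoffs that are affine in the state, with any action set and any measurable tie-breaking rule that depends on $Y$. It also covers receivers with independent private types and public messages to an audience.

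**Example: an imperfectly informed expert.** Take the model of Aybas and Turkel with $d+1$ states and arbitrary preferences. Suppose the sender can observe only a noisy signal of the state, and let $X$ be the posterior belief that this signal induces. Then $Y$ is the receiver's belief and $u$ is the sender's interim payoff. A fully informed sender needs at most $d+1$ messages. An imperfectly informed one may need infinitely many.

**Notation.** Throughout, $\eta=d\,k^{-2/d}$. The letter $C$ and the symbols $O(\cdot)$ and $\asymp$ involve only absolute constants, which may change from line to line. The mass of a measure $\sigma$ is $|\sigma|$.

## 3 A Geometric Solution to Coarse Persuasion

A *compression* $Q$ is an experiment with finitely many outcomes $q$. Write $m_q>0$ for their probabilities and $y_q=\mathbb E[X\mid q]$ for their posterior means. We say that $Q$ *covers* a measure $\mu_0\le\mu$ if
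$$
\int f\,d\mu_0\ \le\ \sum_q m_qf(y_q)\qquad\text{for every lower semicontinuous convex } f:\mathbb R^d\to[0,\infty].\tag{1}
$$
Informally, pooling the outcomes of $Q$ can recreate the part $\mu_0$ of the prior as a distribution of posterior means.

**Sequential grading.** Fix a number of grades $n$. Define the distribution function
$$
g(s)=30\int_0^{s/n}v^2(1-v)^2\,dv,\qquad 0\le s\le n,
$$
and let $\xi$ have the triangular density $\kappa(v)=(1-|v|)_+$. The cutoffs are
$$
t_0=0,\qquad t_i=\mathbb E\,g(i+\xi)\quad(1\le i\le n-1),\qquad t_n=1.
$$
They depend on neither the prior nor the payoff, and they are densest near $0$ and $1$.

Let $U_j$ be the conditional distribution function of $X_j$ given $X_1,\dots,X_{j-1}$, evaluated at $X_j$. Attribute $j$ receives grade $i$ if $t_{i-1}<U_j\le t_i$. *Sequential grading* reports the $d$ grades, so it has $n^d$ outcomes.

**Proposition 1.** *For every log-concave prior, sequential grading covers a measure of mass at least $1-Cd/n^2$.*

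The proof garbles the grades so that the posterior mean has a density, and compares that density with the prior. The posterior mean is a triangular function of the garbled report. Together with log-concavity, this bounds the log likelihood ratio by a sum of $d$ one-dimensional errors. Each error averages $O(1/n^2)$, however the attributes depend on each other.

**Compress, then concavify.** Let $V_Q$ be the supremum of the sender's payoff over garblings of $Q$ with finitely many messages. This is the value of a finite-state persuasion problem, so the standard tools apply.

**Lemma 1.** *If $Q$ has at most $k$ outcomes, then $V_Q\le V(k)$. Moreover, there is a lower semicontinuous convex $f:\mathbb R^d\to[0,\infty]$ with $f\ge u$ and $\sum_qm_qf(y_q)\le V_Q$.*

**The value of uncovered mass.** A small uncovered part is not automatically harmless. A rare, extreme state can support a frequent persuasive message, and removing that state moves the message off its target. The next lemma limits this leverage.

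**Lemma 2.** *Let $\mu$ be log-concave, let $\mu_0\le\mu$, and put $\sigma=\mu-\mu_0$. For every experiment and every lower semicontinuous convex $f:\mathbb R^d\to[0,\infty]$,*
$$
\mathbb E\min\{f(Y),1\}\ \le\ \int f\,d\mu_0+C\min\left\{|\sigma|\log\frac e{|\sigma|},\ \int\Big(d+\log\frac{\rho_*}{\rho}\Big)d\sigma\right\}.
$$

The idea is that a sender with payoff $\min\{f,1\}$ pools states into convex cells. The prior remains log-concave on each cell, so no cell owes much of its mean to a small set of states.

## 4 The Cost of Limited Capacity

**Theorem 1.** *For every log-concave prior on $\mathbb R^d$ and every $k$, there is a compression $Q$ with at most $k$ outcomes such that, for all Borel $u:\mathbb R^d\to[0,1]$,*
$$
V(\infty)-V(k)\ \le\ V(\infty)-V_Q\ \le\ C\,d^2k^{-2/d}.
$$
*If $\eta\le1$, then also $V(\infty)-V_Q\le C\,\eta\log(e/\eta)$.*

The compression is explicit. It splits the prior into layers according to the height of the density, and applies sequential grading within each layer. Rarer layers receive fewer grades. The layers are needed only to remove the logarithm. Sequential grading alone gives the second bound, and it gives both bounds when the prior is uniform.

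**Tightness.** The lower bound needs no conflict of interest.

**Theorem 2.** *Let the prior be uniform on the unit ball, and let $u(x)=\exp\big(\frac d2(|x|^2-1)\big)$ on the ball. Then $V(\infty)-V(k)\ge\min\{1,\eta\}/128$ for every $k$.*

This payoff is convex, so it is the value function of a single decision maker.

**How many bits?** Let $k^*(d,\varepsilon)$ be the least $k$ such that $V(\infty)-V(k)\le\varepsilon$ for all log-concave priors on $\mathbb R^d$ and all payoffs.

**Corollary 1.** *For $0<\varepsilon<1/128$ and $L=\min\{d,\log(e/\varepsilon)\}$,*
$$
\Big(\frac d{128\,\varepsilon}\Big)^{d/2}\ \le\ k^*(d,\varepsilon)\ \le\ \Big(\frac{C\,d\,L}{\varepsilon}\Big)^{d/2}.
$$
*Hence $\log_2k^*=(1+o(1))\frac d2\log_2(d/\varepsilon)$, uniformly as $d/\varepsilon\to\infty$.*

**Reproducing beliefs.** Because one compression works for all payoffs, the guarantee can be stated without reference to payoffs.

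**Corollary 2.** *Let $Q$ be the compression in Theorem 1. For every experiment there is a garbling of $Q$, possibly with infinitely many messages, whose distribution of posterior means is within total variation distance $Cd^2k^{-2/d}$ of that of the experiment.*

Total variation is a demanding standard here, since it gives no credit for inducing a nearby belief.

**Value of an additional message.** Write $\Delta_j=V(j)-V(j-1)$. Theorem 1 improves the order $1/k$ of Aybas and Turkel for typical increments, and it bounds the size of an optimally chosen language.

**Corollary 3.** *At least half of the indices $j\in\{k+1,\dots,2k\}$ satisfy $\Delta_j\le Cd^2k^{-1-2/d}$. If each message costs $c>0$, every maximizer of $V(k)-ck$ satisfies $k\le\max\{1,(Cd^2/c)^{d/(d+2)}\}$.*

## 5 Extensions

**Priors without log-concavity.** The next result covers, in particular, every continuous and strictly positive density on a compact convex set.

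**Theorem 3.** *Let $K$ be a bounded open convex set. Suppose that $\rho$ vanishes outside $K$ and that $\sup_K\rho\le R\inf_K\rho$. Then, for all $k$ and all Borel $u:\mathbb R^d\to[0,1]$,*
$$
V(\infty)-V(k)\le C\,R^2d^2k^{-2/d}.
$$

Here we do not construct a single compression. Instead, we use sequential grading to identify about $k$ linear statistics of an experiment, and we select a few of its messages that match those statistics.

The exponent is optimal for each such prior. Any $k$ balls of volume $\operatorname{vol}(K)/(2Rk)$ miss half of the prior mass, so a rescaling of $u(x)=|x|^2$ loses at least a constant times $k^{-2/d}$.

**A prior for which no finite language works.** Let $X$ be uniform on the unit circle in $\mathbb R^2$, and let $u$ be the indicator of the circle. Full revelation yields $1$. Any message of positive probability has a nonatomic posterior, whose mean lies strictly inside the circle. Hence $V(k)=0$ for every finite $k$. Low dimension alone is not enough.

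## 6 Conclusion

For log-concave priors, the worst-case cost of a $k$-message language is of order $k^{-2/d}$ in each dimension, whatever the preferences. An institution can fix its categories knowing only the prior. A sender who later garbles those categories does almost as well as one with an unlimited language.

Two questions remain open. Our bounds differ by the factor $\min\{d,\log(e/\eta)\}$, and we do not know whether it can be removed. We also do not know whether the bound in Corollary 3 holds for every increment.

## Appendix A: Proofs

We use the following standard facts.

- Marginals and linear images of log-concave distributions are log-concave, and so are their one-dimensional survival functions (Prékopa, 1973). Log-concave densities are bounded and have exponential tails, so their moments and entropies are finite.
- *Grünbaum's inequality.* A real random variable with a log-concave density exceeds its mean with probability at least $1/e$ (see Lovász and Vempala, 2007).
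- *Minkowski's centroid inequality.* A nonnegative affine function on a convex body in $\mathbb R^d$ is at most $d+1$ times its average over the body.
- *The minimax theorem.* If a function on a product of two convex sets is affine and continuous in each argument, and one of the sets is compact, then its supremum and infimum can be interchanged (Sion, 1958).

### A.1 Sequential Grading

Proposition 1 is trivial for $n\le20$, so assume $n>20$. Let $S$ have distribution function $g$ and be independent of $\xi$. Put
$$
J=\min\{n,\max\{1,\lceil S+\xi\rceil\}\}.
$$
Given $(S,\xi)$, draw $U$ uniformly from $(t_{J-1},t_J)$. Since $\Pr(J\le i)=t_i$, the variable $U$ is uniform on $(0,1)$ and $J$ is its grade. Given $J$, the variables $U$ and $S$ are independent. Let $I=(10,n-10)$.

**Lemma A.1.** *Let $\Psi$ be the quantile function of a log-concave density on $\mathbb R$. Put $\psi=\log\Psi'$ and $H(s)=\mathbb E[\Psi(U)\mid S=s]$. Then $H$ is continuously differentiable, $H'>0$ on $I$, and the function*
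$$
e_\Psi(s)=\Big(\mathbb E[\psi(U)\mid S=s]+\log g'(s)-\log H'(s)\Big)_+
$$
*satisfies $\int_Ie_\Psi\,g'\,ds\le C/n^2$.*

*Proof.* **Step 1: convexity.** Let $\varphi$ be the density. The function $1/\Psi'=\varphi\circ\Psi$ is locally Lipschitz, and its derivative $(\log\varphi)'\circ\Psi$ is nonincreasing. So $1/\Psi'$ is positive and concave on $(0,1)$. It follows that $\psi$ is convex and that its right derivative satisfies
$$
|\psi'(t)|\le\frac1{\min\{t,1-t\}}.\tag{2}
$$

**Step 2: the cutoffs.** Fix $s\in I$ and write $r=r(s)=\min\{s,n-s\}$. Since $g'(s)=30s^2(n-s)^2/n^5$, the following estimates hold throughout $[s-3,s+3]$:
$$
\min\{g,1-g\}\asymp\frac{r^3}{n^3},\quad g'\asymp\frac{r^2}{n^3},\quad g''=O\Big(\frac r{n^3}\Big),\quad g'''=O\Big(\frac1{n^3}\Big),\quad(\log g')''=O\Big(\frac1{r^2}\Big).
$$
Taylor's theorem gives
$$
t_i=g(s)+(i-s)g'(s)+O(r/n^3)\qquad\text{for }|i-s|\le2.\tag{3}
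$$
The noise $\xi$ is a sum of two independent uniform variables on $(-\frac12,\frac12)$. Hence $\mathbb E[J\mid S=s]=s+\frac12$, and (3) yields
$$
\mathbb E[U\mid S=s]=g(s)+O(r/n^3).\tag{4}
$$
The weights $\kappa(s-i)$, for integer $i$, sum to one and have mean $s$. Define
$$
h_i=\frac{t_{i+1}-t_{i-1}}2,\qquad c_i=\frac{t_{i-1}+t_i+t_{i+1}}3,\qquad c=\sum_i\kappa(s-i)\,c_i.
$$
By (3), $c=g(s)+O(r/n^3)$. For $|i-s|<1$, the number $h_i$ is an average of $g'$ over $[i-2,i+2]$ with weights symmetric about $i$. Thus $h_i=g'(i)+O(n^{-3})$, and $\log h_i=\log g'(i)+O(r^{-2})$. Expanding $\log g'$ around $s$ gives
$$
\sum_i\kappa(s-i)\log h_i=\log g'(s)+O(r^{-2}).\tag{5}
$$

**Step 3: a pointwise bound.** Let $z_i$ be the average of $\Psi$ over $(t_{i-1},t_i)$. Then
$$
H(s)=z_1+\sum_{i=1}^{n-1}(z_{i+1}-z_i)\Pr(s+\xi>i),\qquad H'(s)=\sum_{i=1}^{n-1}\kappa(s-i)(z_{i+1}-z_i).
$$
The difference $z_{i+1}-z_i$ is the integral of $\Psi'=e^\psi$ against the tent function on $[t_{i-1},t_{i+1}]$ that has height one at $t_i$. This tent has area $h_i$ and barycenter $c_i$. Since $e^\psi$ is convex, $z_{i+1}-z_i\ge h_ie^{\psi(c_i)}>0$. Concavity of the logarithm, convexity of $\psi$, and (5) give
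$$
\log H'(s)\ge\log g'(s)+\psi(c)-Cr^{-2}.\tag{6}
$$

Given $S=s$, both $U$ and $c$ lie in $[a,b]=[g(s-3),g(s+3)]$. By convexity,
$$
\psi(U)-\psi(c)\le\psi'(U)(U-c)\le\psi'(c)(U-c)+(b-a)\big(\psi'(b)-\psi'(a)\big).
$$
By (2), (4) and the estimate for $c$, the first term on the right has conditional mean $O(r^{-2})$. Put $\chi=\psi'\circ g$, which is nondecreasing. Combining with (6),
$$
e_\Psi(s)\le\frac C{r^2}+\frac{Cr^2}{n^3}\big(\chi(s+3)-\chi(s-3)\big).
$$

**Step 4: integration.** Let $\omega(s)=r(s)^4\mathbf 1_I(s)$. Multiply the last bound by $g'(s)\le Cr^2/n^3$, integrate, and shift variables:
$$
\int_Ie_\Psi\,g'\,ds\le\frac C{n^2}+\frac C{n^6}\int_7^{n-7}\big(\omega(s-3)-\omega(s+3)\big)\chi(s)\,ds.
$$
On $(7,n-7)$ we have $|\omega(s-3)-\omega(s+3)|\le Cr^3$. This includes the points near the ends, where $7\le r\le13$. By (2), $|\chi(s)|\le Cn^3/r^3$. So the last integral is $O(n^4)$. ∎

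**Proof of Proposition 1.** Define $\Phi:(0,1)^d\to K$ recursively. The number $\Phi_j(v_1,\dots,v_j)$ is the $v_j$-quantile of $X_j$, given that the earlier coordinates equal $\Phi_1,\dots,\Phi_{j-1}$.

Take independent copies $(S_j,J_j,U_j)$ of the triple above, for $j=1,\dots,d$. From now on $S$, $J$ and $U$ denote the resulting vectors. Then $X=\Phi(U)$ has law $\mu$, and $J$ is its vector of grades. With $\psi_j=\log\partial_j\Phi_j$, the chain rule for densities reads
$$
\log\rho(\Phi(v))=-\sum_j\psi_j(v_1,\dots,v_j).\tag{7}
$$
Each $\psi_j(U)$ is integrable, because the marginals of $\mu$ have finite entropy. The law of $U$ given $S=s$ has a bounded density, so $\psi_j(U)$ is also integrable under that law.

Let $\beta_q(s)=\Pr(J=q\mid S=s)$. Since $U$ and $S$ are independent given $J$,
$$
M(s):=\mathbb E[X\mid S=s]=\sum_q\beta_q(s)\,y_q.
$$
The map $M$ is continuously differentiable, and $M_j$ depends only on $s_1,\dots,s_j$.

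For each $v=(v_1,\dots,v_{j-1})$, the function $\Phi_j(v,\cdot)$ is the quantile function of a log-concave density. Let $H_{j,v}$ and $e_{j,v}$ be the corresponding functions from Lemma A.1. Write $U_{<j}=(U_1,\dots,U_{j-1})$. On the box $B=I^d$,
$$
\partial_jM_j(s)=\mathbb E\big[H'_{j,U_{<j}}(s_j)\mid S=s\big]>0.
$$
Thus $M$ is injective on $B$ and has a positive Jacobian. The law of $M(S)$, restricted to the event $S\in B$, therefore has a density $\tilde\rho$ with
$$
\tilde\rho(M(s))=\prod_j\frac{g'(s_j)}{\partial_jM_j(s)}.
$$

We apply Jensen's inequality twice. Concavity of $\log\rho$ and (7) give
$$
\log\rho(M(s))\ge-\sum_j\mathbb E[\psi_j(U)\mid S=s].
$$
Concavity of the logarithm gives
$$
\log\partial_jM_j(s)\ge\mathbb E\big[\log H'_{j,U_{<j}}(s_j)\mid S=s\big].
$$
Together, these show that for $s\in B$,
$$
\log\frac{\tilde\rho(M(s))}{\rho(M(s))}\ \le\ \sum_j\mathbb E\big[e_{j,U_{<j}}(s_j)\mid S=s\big]=:E(s).
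$$
Since $U_{<j}$ is independent of $S_j$, Lemma A.1 gives $\mathbb E[E(S)\mathbf 1_B(S)]\le Cd/n^2$. Also $\Pr(S\notin B)\le2d\,g(10)\le Cd/n^3$.

Let $\mu_0$ have density $\min\{\rho,\tilde\rho\}$. Then
$$
|\mu_0|\ \ge\ \mathbb E\big[e^{-E(S)}\mathbf 1_B(S)\big]\ \ge\ \Pr(S\in B)-\mathbb E[E(S)\mathbf 1_B(S)]\ \ge\ 1-Cd/n^2.
$$
Finally, for $f$ as in (1),
$$
\int f\,d\mu_0\le\mathbb Ef(M(S))\le\sum_q\mathbb E[\beta_q(S)]\,f(y_q)=\sum_qm_qf(y_q).\qquad∎
$$

### A.2 Concavification and Uncovered Mass

**Proof of Lemma 1.** A garbling with finitely many messages is a finite mixture of beliefs $\beta$ over the outcomes of $Q$, with mean $m=(m_q)$. The belief $\beta$ yields $u(\sum_q\beta_qy_q)$.

Hold the beliefs fixed and optimize their weights. This is a linear program with at most $k$ equality constraints, so some optimal solution uses at most $k$ beliefs. Hence $V_Q\le V(k)$. This step is Lemma 1 of Aybas and Turkel.

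The value $V_Q$ is the concavification of $\beta\mapsto u(\sum_q\beta_qy_q)$ at the interior point $m$ of the simplex. A supporting hyperplane gives a vector $a$ such that $a\cdot m=V_Q$ and $a\cdot\beta\ge u(\sum_q\beta_qy_q)$ for every belief $\beta$. Define
$$
f(y)=\min\Big\{a\cdot\beta:\ \beta\text{ a belief with }\sum_q\beta_qy_q=y\Big\},
$$
with $f(y)=\infty$ if there is no such belief. This function is convex and lower semicontinuous. It satisfies $f\ge u\ge0$ and $f(y_q)\le a_q$. ∎

The next lemma flattens a convex function while keeping it above $\min\{f,1\}$. It does not use log-concavity.

**Lemma A.2.** *Let $\mu$ have a density and a finite mean. Let $f$ be the maximum of $0$ and finitely many affine functions. There are affine functions $\ell_0,\dots,\ell_N\le f$ with the following property. For each $\gamma\in(0,1)$ there is a convex function $p$ with*
$$
p\ge\min\{f,1\}\qquad\text{and}\qquad\int p\,d\mu\le\int f\,d\mu,
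$$
*and there are convex cells $A_0,\dots,A_N$ that cover $\mathbb R^d$ and overlap only in null sets. On each $A_j$ the function $p$ is affine, and one of the following holds:*

1. *$\int_{A_j}p\,d\mu=\int_{A_j}\ell_j\,d\mu\le\mu(A_j)$;*
2. *$p=1+\gamma(\ell_j-1)$ on $A_j$, and $\int_{A_j}\ell_j\,d\mu\ge\mu(A_j)$.*

*Proof.* Let $\ell_0\in[0,1]$ be the largest constant piece of $f$, counting $0$, capped at $1$.

Suppose two nonconstant pieces satisfy $\ell-1=a(\ell'-1)$ with $a\ge1$. Then $\min\{\ell,1\}\le\min\{\ell',1\}$, so discarding $\ell$ leaves $\min\{f,1\}$ unchanged. After all such deletions, call the remaining nonconstant pieces $\ell_1,\dots,\ell_N$.

For $\theta\in[\gamma,1]^N$ put
$$
p_\theta=\max\{\ell_0,\ 1+\theta_1(\ell_1-1),\ \dots,\ 1+\theta_N(\ell_N-1)\}.
$$
Since $1+\theta_j(\ell_j-1)\ge\min\{\ell_j,1\}$, we have $p_\theta\ge\min\{f,1\}$. Choose $\theta$ to minimize $\Gamma(\theta)=\int p_\theta\,d\mu$, and let $p=p_\theta$. Comparing with $\theta=(1,\dots,1)$ gives $\int p\,d\mu\le\int f\,d\mu$.

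Let $A_j$ be the set on which piece $j$ attains the maximum. The pieces are distinct affine functions, so ties occur only on null sets. Dominated convergence gives
$$
\partial_j\Gamma=\int_{A_j}(\ell_j-1)\,d\mu,\qquad\text{and so}\qquad\int_{A_j}p\,d\mu=\mu(A_j)+\theta_j\,\partial_j\Gamma.
$$
If $\theta_j>\gamma$, optimality gives $\partial_j\Gamma\le0$ and $(1-\theta_j)\partial_j\Gamma=0$, which is case 1. If $\theta_j=\gamma$, it gives $\partial_j\Gamma\ge0$, which is case 2. The cell $A_0$ is in case 1. ∎

**Proof of Lemma 2.** The function $f$ is an increasing limit of maxima of $0$ and finitely many affine functions. By monotone convergence, we may assume that $f$ has this form. Apply Lemma A.2. By Jensen's inequality and the two cases,
$$
\mathbb E\min\{f(Y),1\}\le\mathbb E\,p(Y)\le\int p\,d\mu\le\sum_j\min\Big\{\mu(A_j),\int_{A_j}\ell_j\,d\mu\Big\}+\gamma\sum_j\int|\ell_j-1|\,d\mu.\tag{8}
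$$

**Step 1: one cell.** Fix a convex set $A$ with $\mu(A)>0$ and an affine function $\ell$. We claim that
$$
\min\Big\{\mu(A),\int_A\ell\,d\mu\Big\}\le\int_A\ell_+\,d\mu_0+\mu(A)\,\delta_A,\tag{9}
$$
where $\delta_A$ may be taken to be either of
$$
Cs\log\frac es\quad\text{with }s=\frac{\sigma(A)}{\mu(A)},\qquad\text{or}\qquad\frac C{\mu(A)}\int_A\Big(d+\log\frac{\rho_*}\rho\Big)d\sigma.
$$

We may assume that $\int_A\ell\,d\mu>0$. Let $\nu=\mu(\cdot\mid A)$, which is log-concave. Put $a=\int\ell_+\,d\nu$ and $T(t)=\nu(\ell>t)$. The function $T$ is log-concave, and $T(0)\ge1/e$ by Grünbaum's inequality. Both statements are immediate if $\ell$ is constant.

Put $\tau=e^2a$. Markov's inequality gives $T(\tau)\le e^{-2}\le T(0)/e$. By log-concavity,
$$
T(t)\le T(0)\,e^{1-t/\tau}\qquad\text{for all }t\ge0.\tag{10}
$$
Since $\sigma\le\mu$, it follows that
$$
\frac1{\mu(A)}\int_A\ell_+\,d\sigma\le\int_0^\infty\min\{s,e^{1-t/\tau}\}\,dt=\tau s\Big(2+\log\frac1s\Big).\tag{11}
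$$

Next, fix $x\in A\cap K$ with $\ell(x)>0$. The map $y\mapsto(x+y)/2$ sends $A\cap\{\ell>0\}$ into $A\cap\{\ell>\ell(x)/2\}$. It has Jacobian $2^{-d}$, and
$$
\rho\Big(\frac{x+y}2\Big)\ge\sqrt{\rho(x)\rho(y)}\ge\sqrt{\rho(x)/\rho_*}\ \rho(y).
$$
Hence $T(\ell(x)/2)\ge2^{-d}\sqrt{\rho(x)/\rho_*}\ T(0)$. Comparing with (10) gives
$$
\ell(x)\le4\tau\Big(d+\log\frac{\rho_*}{\rho(x)}\Big).\tag{12}
$$

By (11) and (12), either choice of $\delta_A$ satisfies $\int_A\ell_+\,d\sigma\le\mu(A)\,a\,\delta_A$. Therefore
$$
\frac1{\mu(A)}\int_A\ell_+\,d\mu_0\ \ge\ a(1-\delta_A)_+\ \ge\ \min\{a,1\}-\delta_A.
$$
Since $a\ge\int\ell\,d\nu$, this proves (9).

**Step 2: summation.** Sum (9) over the cells of positive mass, using $(\ell_j)_+\le f$. With the first choice of $\delta_A$, concavity of $s\log(e/s)$ bounds the total error by $C|\sigma|\log(e/|\sigma|)$. With the second choice, the total error is $C\int(d+\log(\rho_*/\rho))\,d\sigma$. Substitute into (8) and let $\gamma\to0$. ∎

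### A.3 The Cost of Limited Capacity

**Proof of Theorem 1.** **Step 1: layers.** Put $b_i=2^{-8di}\rho_*$ for $i\ge0$, and define
$$
\rho_i=\min\{(\rho-b_i)_+,\ b_{i-1}-b_i\},\qquad w_i=\int\rho_i,\qquad i\ge1.
$$
Then $\sum_i\rho_i=\rho$. Each $\rho_i$ is log-concave, because $z\mapsto\log(e^z-b_i)$ is increasing and concave. On the set where $\rho_i>0$, we have $\log(\rho_*/\rho)\le8di$.

Integrating $\sqrt{\rho(x)\rho(y)}\le\rho((x+y)/2)$ over $y$, and taking the supremum over $x$, gives $\int\sqrt{\rho_*\rho}\le2^d$. Since $\rho_i\le\sqrt{b_{i-1}\rho}$, we get $w_i\le2^{d-4d(i-1)}$. Together with $w_1\le1$, this shows that $w_i\le8^{1-i}$ for all $i\ge1$.

**Step 2: the compression.** Put $n_i=\lfloor2^{-i}k^{1/d}\rfloor$. Given $X=x$, draw layer $i$ with probability $\rho_i(x)/\rho(x)$. If $n_i\ge1$, report $i$ and the sequential grades of $x$ under the density $\rho_i/w_i$, with $n_i$ grades per attribute. All layers with $n_i=0$ share one further outcome. Only finitely many $n_i$ are positive, so $\sum_in_i^d<k$. Thus this compression $Q$ has at most $k$ outcomes.

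Apply Proposition 1 to each layer with $n_i\ge1$, and leave the other layers uncovered. In both cases the uncovered part $\sigma_i$ of layer $i$ satisfies $|\sigma_i|\le Cw_i4^i\eta$. Indeed, $n_i\ge1$ implies $d/n_i^2\le4^{i+1}\eta$, and $n_i=0$ implies $4^i\eta>1$.

Adding (1) across layers shows that $Q$ covers $\mu_0=\mu-\sigma$, where $\sigma=\sum_i\sigma_i$. Moreover,
$$
|\sigma|\le C\eta\sum_i2^{-i}\le C\eta,\qquad\int\Big(d+\log\frac{\rho_*}\rho\Big)d\sigma\le Cd\eta\sum_ii\,2^{-i}\le Cd\eta.\tag{13}
$$

**Step 3: the payoff.** Given $u$, take $f$ from Lemma 1. Then $u\le\min\{f,1\}$, and (1) gives $\int f\,d\mu_0\le V_Q\le V(k)$. By Lemma 2 and (13), every experiment satisfies $\mathbb E\,u(Y)\le V_Q+Cd\eta$.

The function $s\log(e/s)$ is increasing and concave on $[0,1]$. So if $\eta\le1$, Lemma 2 and (13) also give $\mathbb E\,u(Y)\le V_Q+C\eta\log(e/\eta)$. ∎

**Proof of Theorem 2.** The payoff is convex on the ball, so $V(\infty)=\mathbb E\,u(X)$. Since $\mathbb E[X-Y\mid Y]=0$, an experiment loses $\mathbb E\,D(X,Y)$, where
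$$
D(x,y)=u(x)-u(y)-\nabla u(y)\cdot(x-y).
$$
Put $w=\frac d2(|x|^2-|y|^2)$ and $b=\frac d2|x-y|^2$. Using $1+z\le e^z$, and $u(x)\ge|x|^d$,
$$
D(x,y)=u(x)\big[1-e^{-w}(1+w-b)\big]\ge u(x)(1-e^{-b})\ge|x|^d(1-e^{-b}).
$$
With $k$ messages, $Y$ takes at most $k$ values. The balls of radius $(2k)^{-1/d}$ around these values have total prior mass at most $1/2$. When $X$ lies outside all of them, $b\ge\frac d2(2k)^{-2/d}\ge\eta/8$.

The variable $|X|^d$ is uniform on $[0,1]$, so its integral over any event of probability at least $1/2$ is at least $1/8$. Hence the loss is at least $\frac18(1-e^{-\eta/8})\ge\min\{1,\eta\}/128$. ∎

**Proof of Corollary 1.** By Theorem 2, a loss of at most $\varepsilon<1/128$ requires $\eta\le128\varepsilon$. By Theorem 1, it suffices that $\eta\le c\varepsilon/L$ for a small absolute constant $c$. Solving for $k$ gives both bounds. The last claim follows because $\log L\le\log\log(e/\varepsilon)=o(\log(d/\varepsilon))$. ∎

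**Proof of Corollary 2.** Let $G$ be the distribution of posterior means of the experiment. Garblings of $Q$ induce exactly the distributions that are dominated in the convex order by the law of $y_q$ (Strassen, 1965). These form a convex, weakly compact set $\mathcal G$.

By Theorem 1, every continuous $u:\mathbb R^d\to[0,1]$ satisfies
$$
\min_{G'\in\mathcal G}\int u\,d(G-G')\le Cd^2k^{-2/d}.
$$
By the minimax theorem, a single $G'\in\mathcal G$ works for all such $u$. The supremum of $\int u\,d(G-G')$ over these $u$ is the total variation distance. ∎

**Proof of Corollary 3.** The nonnegative increments $\Delta_{k+1},\dots,\Delta_{2k}$ sum to at most $Cd^2k^{-2/d}$, which gives the first claim. A maximizer $k\ge2$ satisfies
$$
ck/2\le V(k)-V(\lfloor k/2\rfloor)\le Cd^2k^{-2/d},
$$
which gives the second. ∎

### A.4 Priors without Log-Concavity

**Proof of Theorem 3.** For $k\ge5$, put $n=\lfloor(k-4)^{1/d}\rfloor$, so that $n\ge k^{1/d}/10$. If $k<5$ or $n\le20$, the claim is trivial for a large enough $C$.

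Let $\nu$ be uniform on $K$, so that $\mu\le R\nu$. Apply the proof of Proposition 1 to $\nu$. It supplies $m_q$, $y_q$, $\beta_q$, $M$, $B$ and a covered measure $\nu_0$, with $\delta:=1-|\nu_0|\le Cd/n^2$. Put $\Lambda=(d+1)R$.

**Step 1: majorants in a small space.** For convex $p:K\to[0,\Lambda]$, define
$$
\bar p(M(s))=\sum_q\beta_q(s)\,p(y_q)\quad\text{for }s\in B,\qquad\bar p=\Lambda\quad\text{on }K\setminus M(B).
$$
Then $p\le\bar p\le\Lambda$. All the functions $\bar p$ lie in one linear space $W$ of bounded Borel functions, with $\dim W\le n^d+1$.

The measure $\nu_0$ is dominated by the law of $M(S)$ restricted to $S\in B$. Hence
$$
\int\bar p\,d\nu_0\le\sum_qm_qp(y_q)\le\int p\,d\nu\le\int p\,d\nu_0+\Lambda\delta.
$$
The remaining part $\nu-\nu_0$ adds at most $\Lambda\delta$ to $\int(\bar p-p)\,d\nu$. Since $\mu\le R\nu$,
$$
\int(\bar p-p)\,d\mu\le2R\Lambda\delta.\tag{14}
$$

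**Step 2: selecting messages.** Fix any experiment for the prior $\mu$. To each message attach the vector consisting of $u(Y)$ and the posterior expectations of a basis of $W$. The mean of this random vector lies in the convex hull of its values.

By Carathéodory's theorem, there are $N\le n^d+3$ posteriors $\pi_j$ with means $x_j\in K$, and weights $\alpha_j\ge0$, such that
$$
\sum_j\alpha_ju(x_j)=\mathbb E\,u(Y),\qquad\sum_j\alpha_j\int w\,d\pi_j=\int w\,d\mu\quad\text{for all }w\in W.
$$
Suppose that $p:K\to[0,\Lambda]$ is convex and that $p(x_j)\ge u(x_j)$ for all $j$. Then Jensen's inequality and (14) give
$$
\mathbb E\,u(Y)\le\sum_j\alpha_j\int\bar p\,d\pi_j=\int\bar p\,d\mu\le\int p\,d\mu+2R\Lambda\delta.\tag{15}
$$

**Step 3: implementing the means exactly.** Consider sending message $j$ with probability $\phi_j(x)$, where $\phi_j\ge0$ and $\sum_j\phi_j\le1$, and sending a residual message otherwise. Such vectors $\phi$ form a convex, weak\* compact subset of $L^\infty(\mu)^N$. For $\lambda_1,\dots,\lambda_N\in\mathbb R^d$, put
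$$
\mathcal L(\phi,\lambda)=\sum_j\int\phi_j(x)\big[u(x_j)+\lambda_j\cdot(x-x_j)\big]\,d\mu(x).
$$
The infimum over $\lambda$ is $-\infty$ unless each message $j$ that is used has posterior mean exactly $x_j$. In that case it is at most the sender's payoff, because $u\ge0$. Since $N+1\le k$, the minimax theorem gives
$$
V(k)\ \ge\ \sup_\phi\inf_\lambda\mathcal L(\phi,\lambda)\ =\ \inf_\lambda\int f_\lambda\,d\mu,
$$
where
$$
f_\lambda(x)=\max\Big\{0,\ \max_j\big[u(x_j)+\lambda_j\cdot(x-x_j)\big]\Big\}.
$$

Fix $\lambda$ and apply Lemma A.2 to $f_\lambda$. Choose $\gamma$ so small that $\gamma|\ell_i-1|\le1$ on $K$ for every $i$. The resulting $p$ satisfies $p(x_j)\ge\min\{f_\lambda(x_j),1\}\ge u(x_j)$.

We check that $p\le\Lambda$ on $K$. On a cell in case 2, $p\le2\le\Lambda$. On a cell of positive mass in case 1, $p$ is affine and nonnegative, with $\mu$-average at most $1$. Its uniform average over the part of the cell in $K$ is therefore at most $R$, and Minkowski's centroid inequality gives $p\le(d+1)R$ there. The cells of positive mass cover a dense subset of $K$, so $p\le\Lambda$ throughout $K$ by continuity.

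Now (15) applies, and
$$
\int f_\lambda\,d\mu\ \ge\ \int p\,d\mu\ \ge\ \mathbb E\,u(Y)-2R\Lambda\delta.
$$
Since $\lambda$ and the experiment were arbitrary,
$$
V(\infty)-V(k)\le2(d+1)R^2\delta\le CR^2d^2k^{-2/d}.\qquad∎
$$
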